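\documentclass[12pt]{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Mat}{Mat}

\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bn}{\mathbf{n}}
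\newcommand{\size}[1]{\lvert #1 \rvert}
\newcommand{\norm}[1]{\lVert #1 \rVert}
\newcommand{\qbin}[3]{\genfrac{[}{]}{0pt}{}{#1}{#2}_{#3}}

\begin{document}
\title[Extension Theorem for Arbitrary Weights]{The Extension Theorem for Arbitrary Weights over Finite Modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition for an arbitrary weight on an arbitrary finite module to have the extension property.  It consists of cyclicity of the socle and one rank condition for each isomorphism type of nonzero submodule of the socle.  For weights invariant under the units of the ring, the rank conditions become the nonvanishing of explicit linear forms.  In particular, the sufficient condition of Gnilke, Greferath, Honold, Wood, and Zumbr\"agel for bi-invariant weights on Frobenius bimodules is necessary.  For every automorphism-invariant weight on a pseudo-injective module, we also determine the exact length of the shortest isometry that does not extend.
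\end{abstract}

\keywords{Linear code, extension theorem, Frobenius bimodule, socle, multiplicity function, M\"obius function}

\maketitle

\section{Introduction}
A linear isomorphism between two codes may preserve weights for an obvious reason: it may come from permuting the coordinates and applying a symmetry of the weight in each of them.  MacWilliams \cite{MacW} proved that for the Hamming weight over a finite field there is no other reason.  When the field is replaced by a finite module $A$ over a finite ring $R$, and the Hamming weight by a function $w: A \to \C$ extended additively to $A^N$, the analogous statement may be true or false.  If it is true, $w$ is said to have the \emph{extension property}.  The problem is to decide, from $A$ and $w$, which is the case.

For the Hamming weight the answer is complete.  The property holds over Frobenius rings \cite{WoodDuality} and Frobenius bimodules \cite{GNW}, and in general it holds exactly when $A$ is pseudo-injective with cyclic socle \cite{WoodFoundations}.  A cyclic socle is necessary for every weight \cite{DyshkoFail}, and it suffices for the extension theorem for symmetrized weight compositions \cite{EMW}.  Together with the method of \cite{WoodWaterloo}, these results reduce the general problem, in principle, to the rank of the matrix $(w(ra))_{r \in R,\, a \in A}$.  The difficulty has been to turn this into explicit conditions on $w$.

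Most progress concerns bi-invariant weights.  The rational bi-invariant weights with the extension property over a finite principal ideal ring were characterized in \cite{GHMWZ}, where the case of a general Frobenius ring was left open.  Gnilke, Greferath, Honold, Wood, and Zumbr\"agel \cite[Theorem~4.4]{GGHWZ} then proved that a bi-invariant weight on a Frobenius bimodule $A$ has the extension property if
\begin{equation} \label{eq:old}
\sum_{aR \subseteq S} w(a)\, \mu_{\mathrm{cyc}}(0,aR) \neq 0
\end{equation}
for every nonzero right submodule $S \subseteq A$.  Here $\mu_{\mathrm{cyc}}$ is the M\"obius function of the poset of cyclic right submodules.  For weights with less symmetry, Dyshko \cite{DyshkoLee} introduced a Fourier-analytic criterion in order to treat the Lee and Euclidean weights.  Dyshko and Wood \cite{DW} extended it to arbitrary weights on pseudo-injective modules with cyclic socle.

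This paper removes the hypotheses on both the weight and the alphabet, and obtains a condition that is necessary as well as sufficient (Theorem~\ref{thm:main}).  The sums in \eqref{eq:old} are replaced by matrices of character sums, one for each isomorphism type of nonzero submodule of $\soc(A)$.  For weights invariant under the units of $R$, on any finite module, this gives an explicit classification (Theorem~\ref{thm:left}).  It shows in particular that \eqref{eq:old} is necessary, over every finite ring and for complex-valued weights (Corollary~\ref{cor:converse}).  We then ask how long a code must be before a failure appears.  For automorphism-invariant weights on pseudo-injective modules, which include all the weights of \cite{GGHWZ}, we find the exact answer (Theorem~\ref{thm:length}).  Such a formula was known for the Hamming weight, by work of Dyshko \cite{DyshkoGeom} and of Xu, Kan, and Han \cite{XKH}.

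The method is to restrict a counterexample to a minimal subcode on which it still fails to extend.  We describe codes by Wood's multiplicity functions \cite{WoodFoundations}.  Those of minimal counterexamples lie in a space that does not depend on $w$, except through its symmetry group, and this space has a basis indexed by characters.  In the case of maximal symmetry it is spanned by a M\"obius function.  Counterexamples built from that function go back to \cite{WoodConverse}, and its use to bound the length of Hamming counterexamples is found in \cite{XKH}.

Section~\ref{sec:prelims} sets up the reduction to minimal counterexamples, and Section~\ref{sec:computations} describes them.  The criterion and its consequences are proved in Section~\ref{sec:main}, and the results on length in Section~\ref{sec:length}.  Section~\ref{sec:examples} works out three examples.  Section~\ref{sec:other} shows that a criterion of the Dyshko--Wood kind is also necessary and sufficient on every alphabet.

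\section{Preliminaries} \label{sec:prelims}
Throughout, $R$ is a finite ring with $1$, with group of units $\U$ and Jacobson radical $J$.  Modules are finite and unital, and are left modules unless stated otherwise.  Their homomorphisms are written on the right.  Write
\[ R/J \cong \prod_{i=1}^s \Mat_{n_i \times n_i}(\F_{q_i}), \qquad \bn = (n_1, \ldots, n_s). \]
Every semisimple module is isomorphic to $T_{\bd} = \bigoplus_i \Mat_{n_i \times d_i}(\F_{q_i})$ for a unique vector $\bd$ of nonnegative integers, its \emph{type}.  Types are ordered componentwise.  The \emph{top} of a module $M$ is $M/JM$, and the type of an idempotent $e \in R$ is the type of the top of $Re$.  The alphabet is a nonzero module $A$, and $\bmm$ denotes the type of $\soc(A)$.  The module $A$ is \emph{pseudo-injective} if every injective homomorphism from a submodule of $A$ into $A$ extends to an endomorphism of $A$.

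We use the following known facts.

\begin{lemma} \label{lem:facts}
\begin{enumerate}
\item A module whose top has type $\bd$ is cyclic if and only if $\bd \leq \bn$.  In that case there is an idempotent of type $\bd$, and for any such idempotent $e$ the module is a quotient of $Re$ by a submodule of $Je$ \textup{\cite[\S\S 21, 24]{Lam}}.
\item In any module, $Rx = Ry$ if and only if $\U x = \U y$, and likewise for right modules \textup{\cite[Proposition~5.1]{WoodDuality}}.
\item If $A$ is pseudo-injective, every injective homomorphism from a submodule of $A$ into $A$ extends to an automorphism \textup{\cite[Proposition~3.2]{DLP}}.
\item Let $\mu$ be the M\"obius function of the lattice of submodules of $M$.  Then $\mu(K,M) = 0$ unless $M/K$ is semisimple, and
\[ \mu(K,M) = \prod_i (-1)^{k_i} q_i^{\binom{k_i}{2}} \]
if $M/K \cong T_{\bk}$ \textup{\cite[Chapter~3]{Stanley}}.
\end{enumerate}
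\end{lemma}

The group $\widehat{B}$ of complex characters of a module $B$ is a right module under $(\chi r)(b) = \chi(rb)$.  A character $\chi$ is \emph{generating} if $\chi R = \widehat{B}$, or equivalently, if $\ker\chi$ contains no nonzero submodule of $B$.

A \emph{weight} is a function $w: A \to \C$ with $w(0) = 0$, extended to $A^N$ by summing over the coordinates.  Its right symmetry group is
\[ G = \{ g \in \Aut_R(A) : w(ag) = w(a) \text{ for all } a \in A \}. \]
The weight is \emph{left-invariant} if $w(ua) = w(a)$ for all $u \in \U$ and $a \in A$.  It is \emph{bi-invariant} if, in addition, $G = \Aut_R(A)$.  An \emph{isometry of length $N$} is an injective homomorphism $f: C \to A^N$, defined on a submodule $C \subseteq A^N$, that preserves $w$.  It \emph{extends} if it is the restriction of a map
\[ (a_1, \ldots, a_N) \mapsto (a_{\sigma(1)} g_1, \ldots, a_{\sigma(N)} g_N), \]
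with $\sigma$ a permutation and all $g_i \in G$.

\begin{defn}
Let $\ell(w)$ be the least length of an isometry that does not extend, with $\ell(w) = \infty$ if there is none.  The weight has the \emph{extension property} if $\ell(w) = \infty$.
\end{defn}

For a module $M$, let $E(M)$ be the rational vector space with basis the $G$-orbits $[\lambda]$ in $\Hom_R(M,A)$.  Its elements $\eta = \sum \eta_{[\lambda]} [\lambda]$ are the \emph{multiplicity functions} on $M$.  Put $\norm{\eta} = \sum \size{\eta_{[\lambda]}}$ and
\[ (W\eta)(x) = \sum_{[\lambda]} \eta_{[\lambda]}\, w(x\lambda), \qquad x \in M. \]
We call $\eta$ \emph{null} if its coefficients sum to zero and $W\eta = 0$.  The next lemma is the usual translation between codes and multiplicity functions; compare \cite[Section~7]{WoodFoundations}.

\begin{lemma} \label{lem:dictionary}
\begin{enumerate}
\item If an isometry of length $N$ does not extend, then some module carries a nonzero integral null function $\eta$ with $\norm{\eta} \leq 2N$.
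\item Let $\eta$ be a nonzero integral null function on $M$, and put $N = \norm{\eta}/2$.  Let $\Lambda^+, \Lambda^-: M \to A^N$ have as coordinates representatives of the orbits with positive, respectively negative, coefficients, each repeated $\size{\eta_{[\lambda]}}$ times.  Then $\ell(w) \leq 3N$.  If $\ker\Lambda^+ = \ker\Lambda^-$, then $\ell(w) \leq N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $\Lambda = (\lambda_i)$ and $\Lambda' = (\lambda_i')$ are homomorphisms from $M$ to the same power of $A$, with equal kernels.  Then $x\Lambda \mapsto x\Lambda'$ is a well-defined injective homomorphism on $M\Lambda$.  By the definitions, it is an isometry if and only if $\sum_i [\lambda_i] - \sum_i [\lambda_i']$ is null, and it extends if and only if this function is zero.

For (1), take $M = C$, let $\Lambda$ be the inclusion, and let $\Lambda' = f$.  For (2), take $\Lambda = (\Lambda^+, \Lambda^+, \Lambda^-)$ and $\Lambda' = (\Lambda^-, \Lambda^+, \Lambda^-)$.  If the kernels of $\Lambda^+$ and $\Lambda^-$ agree, take these two maps instead.
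\end{proof}

A homomorphism $\alpha: M' \to M$ induces a linear map $\alpha^*: E(M) \to E(M')$ by $[\lambda] \mapsto [\alpha\lambda]$.  This map preserves integral functions and null functions, and does not increase the norm.  It is injective if $\alpha$ is surjective.  When $\alpha$ is the inclusion of a submodule $B$, we write $\eta|_B$ for $\alpha^*\eta$.  The coefficients of $\eta$ sum to zero exactly when $\eta|_0 = 0$.

\begin{defn}
A multiplicity function $\eta$ on $M \neq 0$ is \emph{primitive} if $\eta|_B = 0$ for every proper submodule $B \subset M$.  The primitive functions form a subspace $P(M) \subseteq E(M)$.
\end{defn}

It is enough to test maximal submodules $B$.

\begin{lemma} \label{lem:reduction}
\begin{enumerate}
\item Every nonzero null function restricts to a nonzero primitive null function on some submodule.
\item If $\eta \in P(M)$ and $Rx \neq M$, then $(W\eta)(x) = 0$.
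\item If $\alpha: M' \to M$ is surjective with kernel in $JM'$, then $\alpha^*$ embeds $P(M)$ in $P(M')$.
\end{enumerate}
Consequently, $w$ has the extension property if and only if $W$ is injective on $P(M)$ for every $M \neq 0$.
\end{lemma}

\begin{proof}
For (1), take a submodule $B$ that is minimal subject to $\eta|_B \neq 0$.  It is nonzero because $\eta|_0 = 0$.  For (2), note that $(W\eta)(x)$ depends only on $\eta|_{Rx}$.  For (3), let $B \subset M'$ be proper.  Then $B\alpha$ is proper by Nakayama's lemma, and $(\alpha^*\eta)|_B$ is the pullback of $\eta|_{B\alpha} = 0$.  The last assertion follows from (1) and Lemma~\ref{lem:dictionary}, after clearing denominators.
\end{proof}

\section{Some Computations} \label{sec:computations}
The spaces $E(M)$ and $P(M)$ make sense for any subgroup $G \subseteq \Aut_R(A)$.  In this section $G$ is such a subgroup, and no weight is involved.

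Fix $M \neq 0$ and let $H = \Hom_R(M,A)$, a finite abelian group.  For a submodule $B \subseteq M$, put $H_B = \{ \lambda \in H : B\lambda = 0 \}$.

\begin{defn}
A character $\theta$ of $H$ is \emph{full} if it is nontrivial on $H_B$ for every maximal submodule $B$ of $M$.
\end{defn}

The group $G$ acts on $H$ and preserves each $H_B$, so it permutes the full characters.

\begin{lemma} \label{lem:basis}
As $\theta$ runs over representatives of the $G$-orbits of full characters, the elements
\[ \eta_\theta = \sum_{\lambda \in H} \theta(\lambda) [\lambda] \]
form a basis of $P(M) \otimes \C$.
\end{lemma}

\begin{proof}
The map $\pi(h) = \sum_{\lambda \in H} h(\lambda)[\lambda]$ is an isomorphism from the $G$-invariant functions $h: H \to \C$ onto $E(M) \otimes \C$.  For such an $h$ and a submodule $B$, define $h_B$ on $\Hom_R(B,A)$ by
\[ h_B(\kappa) = \sum_{\lambda|_B = \kappa} h(\lambda). \]
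Then $h_B$ is $G$-invariant and $\pi(h)|_B = \pi(h_B)$.  The nonempty fibers of the restriction map are the cosets of $H_B$.  Hence $\pi(h)|_B = 0$ if and only if $h$ sums to zero over each coset of $H_B$.  This holds if and only if every character in the Fourier expansion of $h$ is nontrivial on $H_B$.

Thus $P(M) \otimes \C$ corresponds under $\pi$ to the space of $G$-invariant linear combinations of full characters.  The orbit sums are a basis of that space, and $\pi$ sends the orbit sum of $\theta$ to a positive multiple of $\eta_\theta$.
\end{proof}

\begin{lemma} \label{lem:full}
Suppose the top of $M$ has type $\bd$.
\begin{enumerate}
\item Full characters exist, that is, $P(M) \neq 0$, if and only if $\bd \leq \bmm$.
\item If $\bd = \bmm$, a character of $H$ is full if and only if it is nontrivial on $\Hom_R(M,S)$ for every simple submodule $S \subseteq A$.
\end{enumerate}
\end{lemma}

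\begin{proof}
All the subgroups $H_B$ and $\Hom_R(M,S)$ in question lie in
\[ H_0 = \Hom_R(M/JM, \soc(A)) \cong \bigoplus_i \Mat_{d_i \times m_i}(\F_{q_i}), \]
where the matrices act on $T_{\bd}$ by right multiplication.  Every character of $H_0$ extends to $H$, so we may work in $H_0$.  Fix a nontrivial additive character $\psi_i$ of each $\F_{q_i}$.  The characters of $H_0$ are
\begin{equation} \label{eq:trace}
\theta(X) = \prod_i \psi_i(\tr(X_i Y_i)), \qquad Y_i \in \Mat_{m_i \times d_i}(\F_{q_i}).
\end{equation}
For a column vector $v$ of length $d_i$ and a row vector $z$ of length $m_i$, the matrix $vz$ in the $i$th summand satisfies $\theta(vz) = \psi_i(z Y_i v)$.

A maximal submodule of $T_{\bd}$ has the form $\{ x : x_i v = 0 \}$ with $v \neq 0$, and the corresponding $H_B$ consists of the matrices $vz$ with $z$ arbitrary.  So $\theta$ is full if and only if $Y_i v \neq 0$ for all $i$ and all $v \neq 0$, that is, each $Y_i$ has rank $d_i$.  This proves (1).

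A simple submodule $S$ of $T_{\bmm}$ consists of the matrices in one summand whose rows are multiples of a fixed $z \neq 0$.  Then $\Hom_R(M,S)$ consists of the matrices $vz$ with $v$ arbitrary.  So $\theta$ is nontrivial on all these subgroups if and only if each $Y_i$ has rank $m_i$.  This proves (2).
\end{proof}

For a nonzero idempotent $e$, we identify $\Hom_R(Re,A)$ with $eA$ by $\lambda \mapsto e\lambda$.  A character of $eA$ is therefore full when it is nontrivial on $\{ a \in eA : Ba = 0 \}$ for every maximal submodule $B \subset Re$.

\begin{lemma} \label{lem:generating}
\begin{enumerate}
\item If $e$ has type $\bmm$, restriction to $eA$ is a $G$-equivariant bijection from the generating characters $\chi$ of $A$ with $\chi e = \chi$ to the full characters of $eA$.  In particular, $A$ has a generating character if $\soc(A)$ is cyclic.
\item Let $e$ be any nonzero idempotent, and let $\chi, \chi'$ be generating characters of a module $B$ with $\chi e = \chi$ and $\chi' e = \chi'$.  Then $\chi' = \chi u$ for some $u \in \U$ that commutes with $e$.
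\end{enumerate}
\end{lemma}

\begin{proof}
(1) Restriction is a bijection from $\{ \chi \in \widehat{A} : \chi e = \chi \}$ to the characters of $eA$.  Such a $\chi$ is nontrivial on a simple submodule $S$ if and only if it is nontrivial on $eS = \Hom_R(Re,S)$.  Now apply Lemma~\ref{lem:full}.

(2) We have $\chi (eRe) = \widehat{B} e = \chi' (eRe)$.  Lemma~\ref{lem:facts}(2), applied to the ring $eRe$, gives a unit $v$ of $eRe$ with $\chi' = \chi v$.  Take $u = v + 1 - e$.
\end{proof}

We turn to the case of maximal symmetry.  For a nonzero type $\bd$, define
\begin{equation} \label{eq:nu}
\nu(\bd) = \frac{1}{2} \prod_{i=1}^s \prod_{j=0}^{d_i-1} (1 + q_i^j).
\end{equation}

\begin{lemma} \label{lem:mobius}
Suppose $A$ is pseudo-injective, $G = \Aut_R(A)$, and the top of $M$ has type $\bd \leq \bmm$.  For each submodule $K \supseteq JM$, choose $\lambda_K: M \to A$ with kernel $K$, and put
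\[ \xi_M = \sum_{K \supseteq JM} \mu(K,M) [\lambda_K]. \]
Then the integral elements of $P(M)$ are exactly the integer multiples of $\xi_M$, and $\norm{\xi_M} = 2\nu(\bd)$.  The full characters form a single $G$-orbit, and $\eta_\theta = \xi_M$ for each of them.
\end{lemma}

\begin{proof}
The maps $\lambda_K$ exist because $M/K$ is semisimple of type at most $\bmm$.  By Lemma~\ref{lem:facts}(3), two homomorphisms $M \to A$ lie in the same orbit if and only if they have the same kernel.  We may therefore regard $\eta \in P(M)$ as a function of the kernel $K$, with value zero when $M/K$ does not embed in $A$.

For a proper submodule $B$, the coefficient of the zero map in $\eta|_B$ is $\sum_{K \supseteq B} \eta(K)$, and it vanishes.  This is the recursion defining $\mu(\,\cdot\,,M)$, so $\eta(K) = \eta(M) \mu(K,M)$ for all $K$.  By Lemma~\ref{lem:facts}(4), $\eta = \eta(M) \xi_M$.  Since $P(M) \neq 0$ by Lemma~\ref{lem:full}, the space $P(M)$ is spanned by $\xi_M$.

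The zero map has coefficient $1$ in $\xi_M$ and in every $\eta_\theta$.  This gives the assertion on integral elements and, with Lemma~\ref{lem:basis}, the assertions on characters.  Finally, there are $\prod_i \qbin{d_i}{k_i}{q_i}$ submodules $K$ with $M/K \cong T_{\bk}$, so the $q$-binomial theorem gives
\[ \norm{\xi_M} = \prod_i \sum_{k=0}^{d_i} q_i^{\binom{k}{2}} \qbin{d_i}{k}{q_i} = 2\nu(\bd). \qedhere \]
\end{proof}

\section{The Main Theorem} \label{sec:main}
From now on $w$ is a weight on $A$ and $G$ is its right symmetry group.  Multiplicities are rational, while the values of $w$ need not be.  We therefore write
\[ w = \sum_j b_j w^{(j)}, \]
where the finitely many $b_j \in \C$ are linearly independent over $\Q$ and the weights $w^{(j)}$ are rational-valued.  Each $w^{(j)}$ inherits every symmetry of $w$.  If $w$ is rational-valued, the index $j$ can be ignored.

\begin{defn}
For a nonzero idempotent $e$, the \emph{test matrix} $F_e(w)$ has rows indexed by the pairs $(j,u)$ with $u \in \U$, and columns indexed by the $G$-orbits of full characters $\theta$ of $eA$.  Its entries are
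\[ \sum_{a \in eA} w^{(j)}(ua)\, \theta(a). \]
\end{defn}

The entries do not depend on the choice of $\theta$ in its orbit.

\begin{theorem} \label{thm:main}
Let $R$ be a finite ring, $A$ a finite left $R$-module, and $w$ any weight on $A$.  Then $w$ has the extension property if and only if
\begin{enumerate}
\item $\soc(A)$ is cyclic, and
\item for each type $\bd$ with $0 \neq \bd \leq \bmm$, the columns of $F_e(w)$ are linearly independent over $\C$, where $e$ is any one idempotent of type $\bd$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:reduction}, we must decide when $W$ is injective on every $P(M)$.

If $M = \soc(A)$ is not cyclic, then $P(M) \neq 0$ by Lemma~\ref{lem:full}, and $W$ vanishes on $P(M)$ by Lemma~\ref{lem:reduction}(2).  So (1) is necessary.  Assume it from now on, so that $\bmm \leq \bn$.

Suppose $P(M) \neq 0$, and let the top of $M$ have type $\bd$.  Then $\bd \leq \bmm \leq \bn$.  If $e$ is the chosen idempotent of type $\bd$, there is a surjection $\alpha: Re \to M$ with kernel in $Je$.  By Lemma~\ref{lem:reduction}(3), $\alpha^*$ carries a nonzero primitive null function on $M$ to one on $Re$.  Hence $w$ has the extension property if and only if $W$ is injective on $P(Re)$ for each of the chosen idempotents.

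Let $\eta \in P(Re)$.  The function $W\eta$ vanishes outside the set of generators of $Re$, and this set is $\U e$ by Lemma~\ref{lem:facts}(2).  As $\eta$ is rational and the $b_j$ are independent over $\Q$, we have $W\eta = 0$ if and only if
\[ \sum_{[a] \subseteq eA} \eta_{[a]}\, w^{(j)}(ua) = 0 \qquad \text{for all } j \text{ and all } u \in \U. \]
This is a linear system with rational coefficients on the rational vector space $P(Re)$.  It has a nonzero solution there if and only if it has one in $P(Re) \otimes \C$.  In the basis of Lemma~\ref{lem:basis}, its matrix is $F_e(w)$.
\end{proof}

We next specialize the alphabet.  A \emph{Frobenius bimodule} is a bimodule $A$ isomorphic to $\widehat{R}$ as a left module and as a right module.  It is injective and faithful on both sides, its left socle has type $\bn$, and it has a character $\chi$ that is generating on both sides \cite[Section~5.2]{WoodFoundations}.  Each of $\End({}_R A)$ and $\End(A_R)$ has $\size{R}$ elements, so it consists of the multiplications by elements of $R$ on the opposite side.  In particular, $\Aut_R(A) = \U$, acting on the right.

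\begin{corollary} \label{cor:frobenius}
Let $w$ be any weight on a Frobenius bimodule $A$.  For a nonzero idempotent $e$, let
\[ \U_e = \{ v \in \U : \chi(av) = \chi(a) \text{ for all } a \in eA \}. \]
Then $w$ has the extension property if and only if, for one idempotent $e$ of each nonzero type, the matrix
\[ \Big( \sum_{a \in eA} w^{(j)}(uav)\, \chi(a) \Big)_{(j,u),\, v} \qquad (u, v \in \U) \]
has rank equal to the number of double cosets in $\U_e \backslash \U / G$.
\end{corollary}

\begin{proof}
For a maximal submodule $B \subset Re$, the group $\{ a \in eA : Ba = 0 \}$ is a right submodule of $A$.  It is nonzero because $Re/B$ embeds in $A$.  Hence $\chi|_{eA}$ is full.  By Lemma~\ref{lem:mobius}, applied to the group $\Aut_R(A)$, the full characters are the characters $a \mapsto \chi(av^{-1})$ with $v \in \U$.  Two of these lie in the same $G$-orbit exactly when the units $v$ lie in the same double coset.  Substituting $av$ for $a$ shows that the displayed matrix is $F_e(w)$ with its columns repeated.
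\end{proof}

Now we specialize the weight.  Suppose $A$ is pseudo-injective and $w$ is bi-invariant.  If $Ra \cong Rb$, then $b = uag$ for some $u \in \U$ and $g \in G$, by Lemma~\ref{lem:facts}(2) and (3).  Thus $w(a)$ depends only on the isomorphism class of $Ra$.  Write $w[\bk]$ for its value when $Ra \cong T_{\bk}$.  For $\bd$ with $\bd \leq \bmm$ and $\bd \leq \bn$, define
\begin{equation} \label{eq:c}
c_{\bd}(w) = \sum_{\bk \leq \bd} w[\bk] \prod_{i=1}^s (-1)^{k_i} q_i^{\binom{k_i}{2}} \qbin{d_i}{k_i}{q_i}.
\end{equation}
For matrix rings these sums appear in \cite[Theorem~9.5]{WoodFoundations}.  If $x$ generates a module $M$ whose top has type $\bd \neq 0$, then $x\lambda_K$ generates a copy of $M/K$, and so
\begin{equation} \label{eq:Wxi}
(W\xi_M)(x) = c_{\bd}(w).
\end{equation}
Since $\eta_\theta = \xi_{Re}$, it follows that for $e$ of type $\bd$ and $\theta$ full,
\begin{equation} \label{eq:entry}
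\sum_{a \in eA} w(a)\, \theta(a) = c_{\bd}(w).
\end{equation}

\begin{theorem} \label{thm:left}
A left-invariant weight $w$ on an arbitrary finite module $A$ has the extension property if and only if
\begin{enumerate}
\item $A$ is pseudo-injective and $\soc(A)$ is cyclic,
\item $w$ is bi-invariant, and
\item $c_{\bd}(w) \neq 0$ for all $0 \neq \bd \leq \bmm$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1) and (2), and let $e$ have type $\bd$.  By Lemma~\ref{lem:mobius} and \eqref{eq:entry}, the matrix $F_e(w)$ has a single column, whose entries are the rational numbers $c_{\bd}(w^{(j)})$.  This column is nonzero if and only if $c_{\bd}(w) = \sum_j b_j c_{\bd}(w^{(j)})$ is nonzero.  By Theorem~\ref{thm:main}, it remains only to show that the extension property implies (1) and (2).

Suppose, then, that $w$ has the extension property.  The socle is cyclic, so there is an idempotent $e$ of type $\bmm$.  Let $\Theta$ be the set of generating characters of $A$ fixed by $e$.  By Lemma~\ref{lem:generating}(1), its $G$-orbits index the columns of $F_e(w)$.  Fix $\chi \in \Theta$.  By Lemma~\ref{lem:generating}(2), every element of $\Theta$ is $\chi u$ for a unit $u$ commuting with $e$.  Such a unit permutes $eA$, so left invariance gives
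\[ \sum_{a \in eA} w^{(j)}(u'a)\, \chi(ua) = \sum_{a \in eA} w^{(j)}(a)\, \chi(a) \qquad (u' \in \U). \]
Thus all the columns of $F_e(w)$ are equal.  Being independent, they reduce to one column.  So $G$ is transitive on $\Theta$.

Let $B \subseteq A$ be a submodule and $\phi: B \to A$ an injective homomorphism.  Both $b \mapsto \chi(b)$ and $b \mapsto \chi(b\phi)$ are generating characters of $B$ fixed by $e$.  Hence there is a unit $u$ commuting with $e$ such that $\chi(b\phi) = \chi(ub)$ for all $b \in B$.  As $\chi u \in \Theta$, there is $g \in G$ with $\chi(ua) = \chi(ag)$ for all $a \in A$.  The submodule $B(\phi - g)$ now lies in $\ker\chi$, so it is zero.  Thus $\phi$ extends to $g$.  This shows that $A$ is pseudo-injective, and the case $B = A$ shows that $G = \Aut_R(A)$.
\end{proof}

\begin{corollary} \label{cor:converse}
For a bi-invariant weight $w$ on a Frobenius bimodule, and in particular on a finite Frobenius ring, the following are equivalent:
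\begin{enumerate}
\item $w$ has the extension property;
\item \eqref{eq:old} holds for every nonzero right submodule $S$;
\item $c_{\bd}(w) \neq 0$ for all $0 \neq \bd \leq \bn$.
\end{enumerate}
\end{corollary}

\begin{proof}
Theorem~\ref{thm:left} gives the equivalence of (1) and (3).  By the proof of \cite[Lemma~3.6]{GGHWZ}, the left side of \eqref{eq:old} equals
\[ \sigma(S) = \sum_{a \in S} w(a)\chi(a). \]
For an idempotent $e$ of type $\bd \neq 0$, the character $\chi|_{eA}$ is full, so $\sigma(eA) = c_{\bd}(w)$ by \eqref{eq:entry}.  It therefore suffices to show that, for each nonzero right submodule $S$, we have $\sigma(S) = \sigma(eA)$ for some nonzero idempotent $e$.

Let $Z = \{ a \in A : aJ = 0 \}$ be the right socle.  Replace $a$ by $a(1+t)$ and average over $t \in J$:
\[ \sigma(S) = \sum_{a \in S} w(a)\chi(a) \frac{1}{\size{J}} \sum_{t \in J} \chi(at) = \sigma(S \cap Z). \]
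Here we used that $\chi$ is nontrivial on the right submodule $aJ$ unless $aJ = 0$.

Since $Z$ is semisimple, its nonzero submodule $S \cap Z$ is the image of an idempotent endomorphism $p$ of $Z$.  Since $A_R$ is injective, $p$ is the restriction of left multiplication by some $r \in R$.  Some positive power $e$ of $r$ is idempotent, and $e$ also acts on $Z$ as $p$.  Then $S \cap Z = eZ = eA \cap Z$, so $e \neq 0$ and $\sigma(S) = \sigma(eA)$.
\end{proof}

\begin{rem} \label{rem:independent}
Let $A$ be pseudo-injective with cyclic socle.  The values $w[\bk]$ with $0 \neq \bk \leq \bmm$ can be prescribed freely, and the system \eqref{eq:c} is triangular with nonzero diagonal.  Hence any subset of the $\prod_i (m_i+1) - 1$ forms $c_{\bd}$ can vanish while the others do not.  In particular, no type can be omitted from Theorem~\ref{thm:main} or Theorem~\ref{thm:left}.  Note also that, in contrast to \cite[Theorem~6.1]{GGHWZ}, the weight is not required to come from a weight on $\widehat{R}$.
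\end{rem}

\section{Shortest Counterexamples} \label{sec:length}
Suppose $A$ is pseudo-injective and $G = \Aut_R(A)$.  We assume neither that $w$ is left-invariant nor that $\soc(A)$ is cyclic.  Call a type $\bd$ with $0 \neq \bd \leq \bmm$ \emph{degenerate} if, with $T = T_{\bd}$,
\[ \sum_{K \subseteq T} \mu(K,T)\, w(x\lambda_K) = 0 \qquad \text{for every generator $x$ of $T$}. \]
By Lemma~\ref{lem:reduction}(2), this says that $\xi_T$ is null.  The condition is vacuous if $\bd \not\leq \bn$.  If $\bd \leq \bn$ and $w$ is bi-invariant, it says that $c_{\bd}(w) = 0$, by \eqref{eq:Wxi}.

\begin{theorem} \label{thm:length}
Let $A$ be a finite pseudo-injective module and $w$ a weight invariant under $\Aut_R(A)$.  Then, with $\nu$ as in \eqref{eq:nu},
\[ \ell(w) = \min \big\{ \max(2, \nu(\bd)) : \bd \text{ is degenerate} \big\}, \]
where the minimum of the empty set is $\infty$.
\end{theorem}

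\begin{proof}
Suppose an isometry of length $N$ does not extend.  Then $N \geq 2$ by Lemma~\ref{lem:facts}(3).  Lemmas~\ref{lem:dictionary}(1) and~\ref{lem:reduction}(1) give a module $M$ and a nonzero integral null function $\eta \in P(M)$ with $\norm{\eta} \leq 2N$.  The top of $M$ has some type $\bd \leq \bmm$, by Lemma~\ref{lem:full}.  By Lemma~\ref{lem:mobius}, $\eta$ is a nonzero integer multiple of $\xi_M$, so $N \geq \nu(\bd)$.  Moreover, $\xi_M$ is null and is the pullback of $\xi_{T_{\bd}}$ along a surjection $M \to T_{\bd}$.  Hence $\bd$ is degenerate.

Conversely, let $\bd$ be degenerate and $T = T_{\bd}$.  Suppose first that $T$ is not simple.  Apply Lemma~\ref{lem:dictionary}(2) to $\xi_T$.  The map $\lambda_0$, whose kernel is zero, is a coordinate of one of $\Lambda^+$, $\Lambda^-$.  For $K$ simple, $\mu(K,T)$ and $\mu(0,T)$ have opposite signs, so all the maps $\lambda_K$ with $K$ simple are coordinates of the other.  As $T$ has two distinct simple submodules, both $\Lambda^+$ and $\Lambda^-$ are injective.  Therefore $\ell(w) \leq \nu(\bd)$.

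If $T$ is simple, degeneracy means that $w$ vanishes on a simple submodule $S \subseteq A$.  Then $(a,0) \mapsto (a,a)$, $a \in S$, is an isometry of length $2$.  It does not extend, because it changes the number of identically zero coordinates.
\end{proof}

\begin{corollary}
A bi-invariant weight on a Frobenius bimodule has the extension property as soon as all isometries of length at most $\max(2,\nu(\bn))$ extend.  For every nonzero ring $R$, this bound is best possible.
\end{corollary}

\begin{proof}
The function $\nu$ is increasing, and $\bmm = \bn$.  By Remark~\ref{rem:independent}, there is a bi-invariant weight whose only degenerate type is $\bn$.
\end{proof}

For the Hamming weight, $c_{\bd} = -1$ whenever $0 \neq \bd \leq \bn$ and $\bd \leq \bmm$.  Theorem~\ref{thm:length} then gives the minimum of $\prod_{j=1}^{n_i} (1+q_i^j)$ over the indices $i$ with $m_i > n_i$, in agreement with \cite{DyshkoGeom, XKH}.  When the socle is not cyclic, a bound of comparable size holds for all weights.  This makes explicit the failure proved in \cite{DyshkoFail}.

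\begin{proposition} \label{prop:universal}
Let $A$ be any finite module with $m_i > n_i$ for some $i$.  Then every weight $w$ on $A$ satisfies
\[ \ell(w) \leq 2^{n_i} q_i^{n_i(n_i+1)/2}. \]
\end{proposition}

\begin{proof}
Put $d = n_i + 1$, $q = q_i$, and $\psi = \psi_i$.  The module $T = \Mat_{n_i \times d}(\F_q)$ is not cyclic and embeds in $A$.  Define $h$ on $\End_R(T) = \Mat_{d \times d}(\F_q)$ as follows.  If $X$ is upper triangular with diagonal entries in $\{0,1\}$, let $h(X) = (-1)^t$, where $t$ is the number of ones on the diagonal.  Otherwise let $h(X) = 0$.  Then
\[ \sum_X h(X)\, \psi(\tr(XY)) = \prod_{k} \big(1 - \psi(Y_{kk})\big) \prod_{k<l} \sum_{c \in \F_q} \psi(c Y_{lk}). \]
This vanishes unless $Y$ is upper triangular and invertible.  By the description of full characters following \eqref{eq:trace}, $h$ is a combination of full characters.  So $h$ is a primitive multiplicity function on $T$, for the alphabet $T$ and the trivial group.

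Let $\Lambda^+, \Lambda^-: T \to T^N$ list the matrices with $h(X) = 1$ and $h(X) = -1$, respectively.  Here $N = 2^{d-1} q^{\binom{d}{2}}$.  For each $x \in T$, the restriction of $h$ to $Rx$ is zero, so $x\Lambda^-$ is a rearrangement of $x\Lambda^+$.  Thus $x\Lambda^+ \mapsto x\Lambda^-$ is a well-defined isometry for every weight.  It does not extend, since $\Lambda^+$ has an identically zero coordinate and $\Lambda^-$ has none.
\end{proof}

\begin{rem}
The Hamming weight on $T$ shows that the bound in Proposition~\ref{prop:universal} cannot be lowered by a factor $2^{n_i}$.  We do not obtain a closed formula for $\ell(w)$ when the symmetry is not maximal.  If $w(a) > 0$ for all $a \neq 0$, the kernels in Lemma~\ref{lem:dictionary}(2) always agree, so $2\ell(w)$ is the least norm of a nonzero integral primitive null function.  In general, these functions form lattices of rank greater than one.
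\end{rem}

\section{Examples} \label{sec:examples}
The weights in this section are rational-valued.

\begin{example}
We take the alphabet of \cite[Section~5]{GGHWZ} and drop the assumption of bi-invariance.  The ring $R$ consists of the upper triangular $2 \times 2$ matrices over $\F_2$, and $A = \widehat{R}$.  In the coordinates $(x,y,z) \in \F_2^3$ used there, $\chi(x,y,z) = (-1)^{x+z}$.  The unit other than $1$ sends $(x,y,z)$ to $(x+y,y,z)$ when acting on the left, and to $(x,y,y+z)$ when acting on the right.  The diagonal idempotents $e_1, e_2$ give $e_1 A = \{(x,0,0)\}$ and $e_2 A = \{(0,y,z)\}$.  Write $w_{xyz}$ for $w(x,y,z)$, and put
\begin{align*}
p &= w_{001}, & \tau &= w_{101} - w_{100} - w_{001}, \\
\alpha &= w_{010} - w_{011}, & \beta &= w_{110} - w_{111}.
\end{align*}
Then $G = \U$ if $\alpha = \beta = 0$, and $G$ is trivial otherwise.

In Corollary~\ref{cor:frobenius}, every entry of the matrix for $e_1$ is $-w_{100}$, and the required rank is $1$.  The matrices for $e_2$ and $1$ are
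\[ \begin{bmatrix} \alpha - p & -\alpha - p \\ \beta - p & -\beta - p \end{bmatrix}, \qquad
\begin{bmatrix} \tau + \alpha - \beta & \tau - \alpha + \beta \\ \tau - \alpha + \beta & \tau + \alpha - \beta \end{bmatrix}, \]
with determinants $2p(\beta - \alpha)$ and $4\tau(\alpha - \beta)$.  Their required rank is $1$ if $G = \U$, and $2$ otherwise.  So $w$ has the extension property if and only if $w_{100}$, $p$, and $\tau$ are nonzero, and either $\alpha \neq \beta$ or $\alpha = \beta = 0$.
\end{example}

\begin{example}
Let $R$ be the ring of upper triangular $3 \times 3$ matrices over $\F_2$, and let $A = \F_2^3 \oplus \F_2$.  A matrix $r$ acts on the column vector $(x,y,z)$ in the usual way, and on the last coordinate $t$ as multiplication by $r_{22}$.  The socle $\{(x,0,0;t)\}$ is cyclic.  There are no nonzero homomorphisms between the two summands, and $\Aut_R(A)$ is trivial.  The injection $(x,y,0;0) \mapsto (x,y,0;y)$ therefore shows that $A$ is not pseudo-injective.  Put $p = w(0,0,0;1)$ and
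\begin{align*}
\tau &= w(1,0,0;1) - w(1,0,0;0) - p, \\
\alpha_b &= w(b,1,0;0) - w(b,1,0;1) \qquad (b = 0,1).
\end{align*}

Let $e_1, e_2$ be the first two diagonal matrix units.  The test matrix for $e_1$ has one column, with entries $-w(1,0,0;0)$.  For $e_2$, the full characters are $(-1)^t$ and $(-1)^{t+y}$, and the rows are $(-p + \alpha_b,\, -p - \alpha_b)$.  For $e_1 + e_2$, the full characters are $(-1)^{x+t}$ and $(-1)^{x+t+y}$, and the rows are $(\tau \pm \delta,\, \tau \mp \delta)$, where $\delta = \alpha_0 - \alpha_1$.  By Theorem~\ref{thm:main}, $w$ has the extension property if and only if
\[ w(1,0,0;0)\; p\, \tau\, \delta \neq 0. \]
The Hamming weight fails here, as does every left-invariant weight.  Raising the Hamming weight of the single element $(0,1,0;0)$ from $1$ to $2$ produces a weight with the extension property.
\end{example}

\begin{example}
Let $A = R$ be the ring of $3 \times 3$ matrices over $\F_2[x,y]/(x^2,y^2)$.  This ring is Frobenius but is not a principal ideal ring.  Its socle consists of the matrices $xyX$ with $X \in \Mat_{3 \times 3}(\F_2)$.  Let $w$ be any bi-invariant weight taking the values $6$, $7$, $7$ on $xyX$ when $X$ has rank $1$, $2$, $3$.  Then
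\[ c_1 = -6, \qquad c_2 = -18 + 14 = -4, \qquad c_3 = -42 + 98 - 56 = 0. \]
Since $\nu(3) = 15$, every isometry of length at most $14$ extends, and some isometry of length $15$ does not.
\end{example}

\section{Other Criteria} \label{sec:other}
The approach of \cite{DyshkoLee, DW} uses Fourier transforms on the submodules of $A$, where ours uses the subgroups $eA$.  We state a criterion of that kind in the present notation.  For a nonzero submodule $S \subseteq A$, let $Q_S(w)$ have rows indexed by the pairs $(j,\psi)$, with $\psi$ a generating character of $S$.  Its columns are indexed by the $G$-orbits of injective homomorphisms $\lambda: S \to A$, and its entries are
\[ \sum_{x \in S} w^{(j)}(x\lambda)\, \psi(x). \]
If $S$ has no generating character, the matrix has no rows, and its columns count as dependent.

The idea behind the sufficiency half of the next theorem belongs to the papers just cited.  Its point is the converse, together with the absence of hypotheses on $A$.  We have not been able to compare it line by line with the published text of \cite{DW}, and special cases of the converse may appear there.

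\begin{theorem}
A weight $w$ on a finite module $A$ has the extension property if and only if, for every nonzero submodule $S \subseteq A$, the columns of $Q_S(w)$ are linearly independent over $\C$.
\end{theorem}

\begin{proof}
Suppose the extension property fails, and let $\eta \neq 0$ be a null function on $M$.  Let $K$ be minimal among the kernels of the maps in the support of $\eta$.  As the coefficients sum to zero, $K \neq M$.  Identify $M/K$ with a submodule $S$ of $A$.  For a generating character $\psi$ of $S$, regarded as a character of $M$, and for each $j$, we have
\[ \sum_{[\lambda]} \eta_{[\lambda]} \sum_{x \in M} w^{(j)}(x\lambda)\, \psi(x) = 0. \]
If $\lambda$ is in the support and $\ker\lambda \neq K$, then $\ker\lambda \not\subseteq K$.  Hence $\psi$ is nontrivial on $\ker\lambda$, and the inner sum vanishes.  The remaining terms give a nontrivial dependence among the columns of $Q_S(w)$.

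Conversely, suppose $w$ has the extension property.  By Theorem~\ref{thm:main} and Lemma~\ref{lem:generating}, $A$ has a generating character $\chi$.  Consider the rational matrix $(w^{(j)}(ra))$, with rows indexed by the pairs $(j,r)$, $r \in R$, and columns by the nonzero $G$-orbits in $A$.  Its columns are independent.  Indeed, a rational dependence, with a suitable coefficient added at the zero orbit, would be a nonzero null function on $R$.  So its rows span the $G$-invariant functions on $A$ that vanish at $0$.  In particular, there are $\gamma_{j,r} \in \C$ with
\begin{equation} \label{eq:span}
\sum_{g \in G} (\chi(ag) - 1) = \sum_{j,r} \gamma_{j,r}\, w^{(j)}(ra), \qquad a \in A.
\end{equation}

Let $(t_\lambda)$ be a linear dependence among the columns of $Q_S(w)$, where $\lambda$ runs over orbit representatives.  Let $V$ be the span of the characters of $S$ that are not generating.  The dependence says that each function $x \mapsto \sum_\lambda t_\lambda w^{(j)}(x\lambda)$ lies in $V$.  The space $V$ contains the constants.  It is also stable under the substitutions $x \mapsto rx$, since $\psi r$ is trivial on every submodule on which $\psi$ is trivial.  By \eqref{eq:span}, the function
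\[ x \mapsto \sum_\lambda \sum_{g \in G} t_\lambda\, \chi(x\lambda g) \]
therefore lies in $V$.  But each $x \mapsto \chi(x\lambda g)$ is a generating character of $S$.  Moreover, distinct homomorphisms $\lambda g$ give distinct characters, because $\ker\chi$ contains no nonzero submodule.  Linear independence of characters now forces every $t_\lambda$ to be zero.
\end{proof}

\begin{thebibliography}{99}

\bibitem{DLP}
H.~Q. Dinh and S.~R. L\'opez-Permouth, \emph{On the equivalence of codes over finite rings}, Appl.\ Algebra Engrg.\ Comm.\ Comput. \textbf{15} (2004), 37--50.

\bibitem{DyshkoGeom}
S.~Dyshko, \emph{Geometric approach to the MacWilliams extension theorem for codes over modules}, arXiv:1507.05212.

\bibitem{DyshkoFail}
S.~Dyshko, \emph{When the extension property does not hold}, arXiv:1512.05486.

\bibitem{DyshkoLee}
S.~Dyshko, \emph{The extension theorem for Lee and Euclidean weight codes over integer residue rings}, Des.\ Codes Cryptogr. \textbf{87} (2019), 1253--1269.

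\bibitem{DW}
S.~Dyshko and J.~A. Wood, \emph{MacWilliams extension property for arbitrary weights on linear codes over module alphabets}, Des.\ Codes Cryptogr. \textbf{90} (2022), 2683--2701.

\bibitem{EMW}
N.~ElGarem, N.~Megahed, and J.~A. Wood, \emph{The extension theorem with respect to symmetrized weight compositions}, Coding theory and applications, CIM Ser.\ Math.\ Sci., vol.~3, Springer, 2015, pp.~177--183.

\bibitem{GGHWZ}
O.~W. Gnilke, M.~Greferath, T.~Honold, J.~A. Wood, and J.~Zumbr\"agel, \emph{The extension theorem for bi-invariant weights over Frobenius rings and Frobenius bimodules}, arXiv:1711.09939.

\bibitem{GHMWZ}
M.~Greferath, T.~Honold, C.~Mc~Fadden, J.~A. Wood, and J.~Zumbr\"agel, \emph{MacWilliams' extension theorem for bi-invariant weights over finite principal ideal rings}, J. Combin.\ Theory Ser.~A \textbf{125} (2014), 177--193.

\bibitem{GNW}
M.~Greferath, A.~Nechaev, and R.~Wisbauer, \emph{Finite quasi-Frobenius modules and linear codes}, J. Algebra Appl. \textbf{3} (2004), 247--272.

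\bibitem{Lam}
T.~Y. Lam, \emph{A first course in noncommutative rings}, second ed., Graduate Texts in Mathematics, vol.~131, Springer, 2001.

\bibitem{MacW}
F.~J. MacWilliams, \emph{Combinatorial problems of elementary abelian groups}, Ph.D. thesis, Radcliffe College, 1962.

\bibitem{Stanley}
R.~P. Stanley, \emph{Enumerative combinatorics}, vol.~I, Wadsworth \& Brooks/Cole, 1986.

\bibitem{WoodDuality}
J.~A. Wood, \emph{Duality for modules over finite rings and applications to coding theory}, Amer.\ J. Math. \textbf{121} (1999), 555--575.

\bibitem{WoodWaterloo}
J.~A. Wood, \emph{Weight functions and the extension theorem for linear codes over finite rings}, Finite fields: theory, applications, and algorithms, Contemp.\ Math., vol.~225, Amer.\ Math.\ Soc., 1999, pp.~231--243.

\bibitem{WoodConverse}
J.~A. Wood, \emph{Code equivalence characterizes finite Frobenius rings}, Proc.\ Amer.\ Math.\ Soc. \textbf{136} (2008), 699--706.

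\bibitem{WoodFoundations}
J.~A. Wood, \emph{Foundations of linear codes defined over finite modules: the extension theorem and the MacWilliams identities}, Codes over rings, Ser.\ Coding Theory Cryptol., vol.~6, World Scientific, 2009, pp.~124--190.

\bibitem{XKH}
Y.~Xu, H.~Kan, and G.~Han, \emph{Isometries and MacWilliams extension property for weighted poset metric}, arXiv:2202.01551.

\end{thebibliography}

\end{document}
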